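\documentclass[12pt, reqno, a4paper]{amsart}

\usepackage{amssymb}
\usepackage{hyperref}
\usepackage[english]{babel}

\theoremstyle{plain}
\newtheorem*{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\theoremstyle{definition}
\newtheorem{example}{Example}

\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\PIexp}{PIexp}
\newcommand{\cL}{\mathcal L}
\newcommand{\cU}{\mathcal U}
\newcommand{\cS}{\mathcal S}
\newcommand{\fV}{\mathfrak V}
\newcommand{\fg}{\mathfrak g}
\newcommand{\cp}[1]{^{\langle #1\rangle}}

\begin{document}

\title[A gap for PI-exponents of Lie algebras]{No Lie algebra has PI-exponent between two and three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that neither the lower nor the upper PI-exponent of a variety of Lie algebras over a field of characteristic $0$ can lie strictly between $2$ and $3$. More precisely, if the lower exponent is less than $3$, then the second derived algebra of every algebra in the variety is nilpotent, the Young diagrams of the cocharacter stay within a bounded distance of three fixed hooks, the colengths are polynomially bounded, and the PI-exponent exists and equals $0$, $1$ or $2$. No finiteness or solvability assumption is made. The same gap is obtained for representations of Lie algebras and for Leibniz algebras.
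\end{abstract}

\maketitle

The PI-exponent of an algebra is the rate of exponential growth of the codimensions of its polynomial identities. In characteristic $0$ it is an integer for associative PI-algebras~\cite{ZaiGia}, for finite dimensional Lie algebras~\cite{Zaicev}, and for Lie algebras with a nilpotent commutator subalgebra~\cite{MisPet}. On the other hand, every real number greater than $1$ is the PI-exponent of some non-associative algebra~\cite{GMZ}.

Arbitrary Lie algebras occupy an intermediate position. In 1996 S.\,P.~Mishchenko~\cite{Mis96} proved that their exponents avoid the interval $(1,2)$. In 1999 S.\,P.~Mishchenko and M.\,V.~Zaicev~\cite{MisZai} found a Lie algebra with a non-integer exponent, which is approximately $3.61$ (see~\cite{VerZaiMis}). Further examples were given in~\cite{BMV, GZspecial}, and all their exponents exceed $3$.

This leaves the question of whether the exponent of a Lie algebra can lie between $2$ and $3$. As far as we know, it has remained open. We answer it in the negative (Theorem~\ref{TheoremMain} and its corollary) and recover the gap $(1,2)$ by the same argument.

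Non-integer exponents can be produced by the method of A.\,S.~Gordienko~\cite{Gordienko}, which develops that of~\cite{MisZai, VerZaiMis}. One assigns to the elements of an algebra an additive weight $\theta$ that is bounded on nonzero products. Factors of large weight must then be compensated by other factors. This confines the partitions of the cocharacter to a polyhedron, from which the exponent is read off. In~\cite{Gordienko} the polyhedron is $\lambda_{q-1}+\lambda_q\leqslant\lambda_1+1$ and the exponent is $(q-3)+2\sqrt2$. For $q=3$ the same inequality would give $2\sqrt 2=2.828\ldots$, so the mechanism itself does not avoid the interval $(2,3)$.

Bounded additive weights also occur in our proof. They come from nilpotent ideals and produce identities (Lemma~\ref{LemmaWeights}). These identities allow us to confine the partitions to a bounded neighbourhood of three hooks (Sections~\ref{SectionMetabelian} and~\ref{SectionGeneral}). The reason why no intermediate polyhedron appears is Lemma~\ref{LemmaDimension}: in a Lie algebra three independent directions always give exponent at least $3$.

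Several ideas are borrowed. The passage to the associated graded algebra of an enveloping algebra is used throughout Yu.\,P.~Razmyslov's book~\cite{Razmyslov}. Lemma~\ref{LemmaNull} is a version of A.~Snowden's theorem that super points detect radicals of twisted commutative algebras~\cite{Snowden}, and we prove it by an argument of the kind used by E.\,I.~Zelmanov in~\cite{Zelmanov}. Lemma~\ref{LemmaSolvable} is close to the solvability theorems for varieties without $\mathfrak{sl}_2$ of A.\,Ya.~Vais~\cite{Vais} and S.\,P.~Mishchenko~\cite{Mis93}.

\section{Codimensions, cocharacters and hooks}

Let $F$ be a field of characteristic $0$ and let $\cL$ be the free Lie algebra over $F$ on $X=\{x_1,x_2,\ldots\}$. All commutators are left-normed. For a Lie algebra $N$ we denote by $N=N^1,N^2,\ldots$ its lower central series and by $N',N'',\ldots,N^{(k)},\ldots$ its derived series. Put $\delta_0=x_1$ and let $\delta_{k+1}$ be the commutator of two copies of $\delta_k$ in disjoint sets of variables.

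Let $\fV$ be a nonzero variety of Lie algebras with the ideal of identities $\Id(\fV)\subset\cL$. The component of $\cL/\Id(\fV)$ multilinear in $x_1,\ldots,x_n$ is an $FS_n$-module. Its dimension is the \textit{codimension} $c_n(\fV)$, its character is the \textit{cocharacter}, and its length is the \textit{colength}. The lower and the upper limits of $\sqrt[n]{c_n(\fV)}$ are denoted by $\underline{\PIexp}(\fV)$ and $\overline{\PIexp}(\fV)$. If they coincide, we write $\PIexp(\fV)$. The same terms apply to a Lie algebra through the variety it generates.

We identify a partition $\lambda$ with its Young diagram and write $M(\lambda)$ for the corresponding irreducible module. The \textit{hook} $H(p,q)$ consists of the partitions with $\lambda_{p+1}\leqslant q$. Split the variables into $p+q$ sets, possibly empty. We call the operator that symmetrizes each of the first $p$ sets and alternates each of the others a \textit{$(p,q)$-symmetrizer}. By the Pieri rule, $\lambda\in H(p,q)$ if and only if some $(p,q)$-symmetrizer is nonzero on $M(\lambda)$. In that case $\dim M(\lambda)\leqslant(p+q)^n$. See~\cite{BerReg}.

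Fix $d\in\{1,2\}$. The \textit{depth} of $\lambda$ is the least number of boxes that have to be removed from $\lambda$ to get a diagram in one of the hooks $H(p,q)$ with $p+q=d$. We use the following properties.

\begin{itemize}
\item[(D1)] The depth of $\lambda$ is $0$ if and only if $\lambda$ does not contain the staircase $\rho=(d+1,d,\ldots,1)$.
\item[(D2)] Adding a box increases the depth by $0$ or $1$. If $\lambda\vdash n$ has depth at most $C$, then $\dim M(\lambda)\leqslant n^Cd^n$.
\item[(D3)] A diagram of depth greater than $C$ contains a diagram of depth greater than $C$ with at most $(C+3)^2$ boxes, namely its intersection with the square of side $C+3$.
\end{itemize}

\begin{theorem}\label{TheoremMain}
Let $\fV$ be a variety of Lie algebras over a field of characteristic $0$. Suppose that $\underline{\PIexp}(\fV)<d+1$ where $d\in\{1,2\}$. Then
\begin{enumerate}
\item $L''$ is nilpotent for every $L\in\fV$;
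\item the depths of the diagrams in the cocharacters of $\fV$ are bounded;
\item the colengths of $\fV$ are polynomially bounded, and there exist $C_1,r_1>0$ such that $c_n(\fV)\leqslant C_1n^{r_1}d^n$ for all $n\in\mathbb N$.
\end{enumerate}
\end{theorem}

\begin{corollary}
If $\underline{\PIexp}(\fV)<3$, then $\PIexp(\fV)$ exists and equals $0$, $1$ or $2$. In particular, neither $\underline{\PIexp}(\fV)$ nor $\overline{\PIexp}(\fV)$ belongs to $(2,3)$.
\end{corollary}
\begin{proof}
If $\underline{\PIexp}(\fV)\geqslant2$, apply the theorem with $d=2$. Otherwise it applies with $d=1$, and the codimensions are polynomially bounded. They are eventually zero if $\fV$ is nilpotent and positive if it is not.
\end{proof}

Theorem~\ref{TheoremMain} is proved in Section~\ref{SectionGeneral}. Until then we assume that $\underline{\PIexp}(\fV)<d+1$. Since $\PIexp(\mathfrak{sl}_2)=3$ by~\cite{GRZ}, we have $\mathfrak{sl}_2(F)\notin\fV$.

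Multilinear polynomials are evaluated on homogeneous elements of a superalgebra by the sign rule: each monomial is multiplied by the sign of the permutation in which the odd arguments occur in it. A Lie superalgebra \textit{satisfies the identities of $\fV$} if all multilinear elements of $\Id(\fV)$ vanish on it. Its even part then belongs to $\fV$. The property passes to subalgebras, quotients, direct products, scalar extensions and associated graded algebras. It holds for $L\otimes G$, where $L\in\fV$ and $G$ is the unital Grassmann algebra on countably many generators.

\section{T-ideals of enveloping algebras and their points}

Let $\cU_r$ and $\cS_r$ be the universal enveloping algebra and the symmetric algebra of the direct sum of $r$ copies of $\cL$. The image of $u\in\cL$ in the $j$th copy is denoted by $u\cp j$. An endomorphism of $\cL$ acts on all the copies simultaneously.

By a \textit{T-ideal} of $\cU_r$ or $\cS_r$ we mean a \textit{left} ideal invariant under all endomorphisms of $\cL$. Such an ideal $I$ is multihomogeneous and invariant under derivations of $\cL$. The codimensions $c_n$ and the cocharacters of the quotient by $I$ are defined through its multilinear components. We call $I$ \textit{small} if it contains $\Id(\fV)\cp j$ for all $j$ and the quotient satisfies $\varliminf\sqrt[n]{c_n}<d+1$. A T-ideal that contains a small one is small.

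Filter $\cU_r$ by the number of Lie factors. If $I$ is a T-ideal of $\cU_r$, then $\gr I$ is a T-ideal of $\cS_r=\gr\cU_r$, and the two quotients have the same cocharacters. In particular, $\gr I$ is small if $I$ is. Note also that the left ideal generated by $N\cp j$ is two-sided for every ideal $N$ of $\cL$.

\begin{example}\label{ExampleAnn}
Let $L$ be the relatively free algebra of $\fV$ on $X\cup\{y_1,y_2,\ldots\}$. It is a right $\cU_1$-module via $b\cdot u_1\cdots u_k=[b,u_1,\ldots,u_k]$. For a multilinear Lie monomial $g(y_1,\ldots,y_r)$ put
$$g\cdot(w_1\otimes\cdots\otimes w_r)=g(y_1\cdot w_1,\ldots,y_r\cdot w_r)\in L$$
and let $\Ann(g)=\{w\in\cU_r\mid g\cdot w=0\}$. The substitution $y_j\mapsto[y_j,u]$ shows that $\Ann(g)$ is a left ideal. It is a small T-ideal, since $c_n(\cU_r/\Ann(g))\leqslant c_{n+r}(\fV)$.
\end{example}

Let $\fg$ be a Lie superalgebra over a field $K\supseteq F$ and let $\xi_1,\ldots,\xi_r$ be even linear forms on $\fg$. A multilinear element of $\cS_r$ defines a multilinear function on $\fg$: we replace each factor $u\cp j$ with $\xi_j(u)$ and use the sign rule. We say that $(\fg;\xi_1,\ldots,\xi_r)$ is a \textit{point} of a T-ideal $I\subseteq\cS_r$ if all multilinear elements of $I$ give the zero function. The point is \textit{reduced} if no nonzero graded ideal of $\fg$ is killed by all $\xi_j$. Factoring out the largest such ideal makes a point reduced and does not change the values of the functions.

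For a multilinear element $p$ we denote by $p^{\otimes s}$ the product of $s$ copies of $p$ in disjoint sets of variables.

\begin{lemma}\label{LemmaNull}
Let $I$ be a T-ideal of $\cS_r$. If a multilinear element $p(x_1,\ldots,x_k)\in\cS_r$ vanishes at all points of $I$, then $p^{\otimes s}\in I$ for some $s$.
\end{lemma}
\begin{proof}
Let $Q=\cS_r/I$. Use the maps $\cL\otimes G\to Q\otimes G$, $u\otimes g\mapsto u\cp j\otimes g$, in place of $\xi_j$. A multilinear $f$ takes the value $f(u_1,\ldots,u_n)\otimes g_1\cdots g_n$ on the elements $u_i\otimes g_i$, so the elements of $I$ vanish.

We claim that there is $n$ such that $p(a_1,\ldots,a_k)^n=0$ for all homogeneous $a_i\in\cL\otimes G$. Otherwise there is a sequence of tuples, all with the same parities, for which no common $n$ exists. This sequence is a tuple in the direct product $\mathfrak h$ of countably many copies of $\cL\otimes G$. The value of $p$ on it is a non-nilpotent element of the product of copies of $Q\otimes G$. (Products are formed in each parity separately.) The latter algebra is supercommutative, and its odd part generates a nil ideal. Hence it has a homomorphism to a field $K$ that kills the odd part and does not kill the value of $p$. Then $\mathfrak h\otimes K$ is a point of $I$ at which $p\ne0$, a contradiction.

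A diagram with more than $(b-1)^2$ boxes has a row or a column of length at least $b$. Therefore a nonzero element of a module over the symmetric group on more than $(b-1)^2$ letters remains nonzero after symmetrization or alternation over some $b$ letters.

Suppose $p^{\otimes s}\notin I$ for a large $s$, and let $x_{1j},\ldots,x_{kj}$ be the variables of its $j$th factor. Apply the preceding remark to the variables $x_{1j}$, then to the variables $x_{2j}$ with $j$ in the subset just found, and so on. The operators for different $i$ commute, and each of them is a left multiple of the analogous operator for a smaller subset. We obtain a set $S$ of $n$ indices such that $p^{\otimes s}$ remains nonzero in $Q$ after each set $\{x_{ij}\mid j\in S\}$ is symmetrized or alternated. The same is then true of the product of the factors with $j\in S$. Denote the resulting nonzero element by $f$.

Put $a_i=\sum_{j\in S}x_{ij}\otimes g_{ij}$. Here the $g_{ij}$ are monomials in disjoint sets of generators of $G$, of length $2$ if the $i$th set was symmetrized and of length $1$ otherwise. Then $p(a_1,\ldots,a_k)^n=\pm f\otimes\prod g_{ij}\ne0$, contrary to the claim.
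\end{proof}

\section{Points of small T-ideals}

\begin{lemma}\label{LemmaDimension}
If $(\fg;\xi_1,\ldots,\xi_r)$ is a reduced point of a small T-ideal $I\subseteq\cS_r$, then $\dim_K\fg\leqslant d$.
\end{lemma}
\begin{proof}
Assume $\fg\ne0$. The values of $\Id(\fV)$ span an ideal killed by all $\xi_j$, so $\fg$ satisfies the identities of $\fV$. Put $\omega_j(a,b)=\xi_j([a,b])$. This form is skew-symmetric on $\fg_{\bar0}$ and symmetric on $\fg_{\bar1}$, and the two parts are orthogonal. Let $W_1\subseteq\fg^*$ be spanned by the $\xi_j$, and let $W_2$ be spanned by $W_1$ and all $\omega_j(a,\cdot)$. Denote by $p\geqslant1$ and $q$ the dimensions of the even and the odd parts of $W_2$.

Let $D_n$ be the $K$-span of the functions on $\fg$ defined by the multilinear elements of $\cS_r$ of degree $n$. Then $\dim_KD_n\leqslant c_n(\cS_r/I)$, and multiplication embeds $D_n\otimes D_{n'}$ in $D_{n+n'}$.

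\textit{Step 1. We have $p+q\leqslant d$.} Suppose not, and put $p_0=\min(p,d+1)$ and $q_0=d+1-p_0\leqslant q$.

Some element of $D_{p_0}$ restricts to a nonzero alternating form on $\fg_{\bar0}$. For $p_0=1$ take some $\xi_j$, and for $p_0=2$ take some $\xi_i\wedge\xi_j$ or $\omega_j$. For $p_0=3$ take some $\xi_i\wedge\xi_j\wedge\xi_l$ or $\xi_i\wedge\omega_j$. Indeed, suppose all these vanish on $\fg_{\bar0}$. Then either $\dim W_1=2$ and every $\omega_j|_{\fg_{\bar0}}$ lies in $\Lambda^2W_1$, or $W_1=K\xi$ and all $\omega_j|_{\fg_{\bar0}}$ are multiples of one form $\xi\wedge\eta$. In both cases $p\leqslant2$.

On a suitable even subspace of dimension $p_0$, the $k$th tensor power of this alternating form is a nonzero multiple of $\det^{\otimes k}$. Hence the rectangle $(k^{p_0})$ occurs in $D_{p_0k}$.

If $q_0>0$, some $\omega_j$ is nondegenerate on an odd subspace of dimension $q_0$. (If $q_0=2$, then $p=1$ and all the $\omega_j$ are proportional.) Let $k$ be even and regard $\omega_j^{\otimes q_0k/2}$ as an ordinary tensor on that subspace. Alternation in $k$ suitable sets of $q_0$ arguments turns it into a nonzero multiple of $\det^{\otimes k}$. On odd arguments the action of the symmetric group is twisted by the sign. Hence the transposed rectangle $(q_0^k)$ occurs in $D_{q_0k}$.

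It follows that $D_{(d+1)k}$ has a constituent whose diagram contains both rectangles, and therefore contains their union. The union has $(d+1)k-p_0q_0$ boxes, and the product of its hook lengths is at most $(k!)^{d+1}k^{O(1)}$. By the hook and Stirling formulas, $\dim D_{(d+1)k}\geqslant(d+1)^{(d+1)k}k^{-O(1)}$. The sequence $\dim D_n$ is non-decreasing because $D_1\ne0$. Thus $\varliminf\sqrt[n]{\dim D_n}\geqslant d+1$, and $I$ is not small.

\textit{Step 2.} If $W_2$ is invariant under the coadjoint action, its annihilator is an ideal killed by all $\xi_j$. Then $\dim\fg=\dim W_2\leqslant d$. This covers the case $W_2=W_1$. In the remaining case $d=2$, $W_1=K\xi$ and $W_2=\langle\xi,\eta\rangle$ with $\eta$ homogeneous. Let $\omega(a,b)=\xi([a,b])$.

Suppose $\eta$ is odd. Then $\omega$ is a nonzero multiple of $\eta\otimes\eta$. For even $a$ and odd $b,y$ the Jacobi identity gives
$$\eta([a,b])\eta(y)+\eta(b)\eta([a,y])=0.$$
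Choose $y$ with $\eta(y)\ne0$. Taking $b=y$ we get $\eta([a,y])=0$, and then $\eta([a,b])=0$ for all $b$. Thus $\eta$ kills $[\fg,\fg]$, and $W_2$ is invariant.

Suppose $\eta$ is even. Then $\omega$ is a multiple of $\xi\wedge\eta$, so $\fg_0:=\ker\xi$ is a subalgebra and $\fg=Ke\oplus\fg_0$ with $e$ even. Put $\fg_{-1}=\fg$ and $\fg_{i+1}=\{a\in\fg_i\mid[\fg,a]\subseteq\fg_i\}$ for $i\geqslant0$. This is a filtration of the Lie superalgebra $\fg$, and $\bigcap_i\fg_i=0$ because the point is reduced. In the associated graded algebra $\ad e$ embeds the component of degree $i$ in that of degree $i-1$, for each $i\geqslant0$. So all the components are even and at most one-dimensional.

If $\dim\fg\geqslant3$, there is an element $f\ne0$ of degree $1$. Put $h=[e,f]$. Then $[e,h]=\mu e$ with $\mu\ne0$. Further, $[e,[h,f]]=\mu h$, whence $[h,f]=\mu f$. Thus $\mathfrak{sl}_2(K)\in\fV$, a contradiction.
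\end{proof}

Let
$$\tau=[x_1,x_2,x_5]\,[x_3,x_4]-[x_1,x_2]\,[x_3,x_4,x_5].$$
We write $\tau\cp j$ for this expression in the $j$th copy of $\cL$, both in $\cU_r$ and in $\cS_r$. For a set $Y$ of variables and $\mu\vdash|Y|$, let $e_\mu^Y$ be the central idempotent corresponding to $\mu$ in the group algebra of the symmetric group on $Y$.

\begin{lemma}\label{LemmaNilpotentList}
Let $I\subseteq\cS_r$ be a small T-ideal. Let $p$ be $\delta_2\cp j$, $\tau\cp j$, or $e_\rho^Yf$, where $f\in\cS_r$ is multilinear and $Y$ is a set of $|\rho|$ of its variables. Then $p^{\otimes s}\in I$ for some $s$.
\end{lemma}
\begin{proof}
By Lemmas~\ref{LemmaNull} and~\ref{LemmaDimension}, it suffices to show that $p$ vanishes when $\dim\fg\leqslant d$. For $e_\rho^Yf$ this follows from (D1), because the tensor powers of a superspace of dimension $(p'|q')$ involve only diagrams from $H(p',q')$.

A Lie superalgebra of dimension at most $2$ is abelian or has $\fg'=Kw$ with $[w,w]=0$. So $\delta_2$ vanishes. Moreover, $[w,a]=\alpha(a)w$ for an even linear form $\alpha$, so the two terms of $\tau$ take the same value.
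\end{proof}

\section{Weights and nilpotency of the second derived algebra}

Lemma~\ref{LemmaNilpotentList} gives relations in $\cU_r$ only modulo shorter products. We remove those products by means of an additive weight that is bounded on nonzero Lie monomials; a similar weight appears in~\cite{Gordienko}. For an ideal $N$ of $\cL$ put $N^0=\cL$.

\begin{lemma}\label{LemmaWeights}
Let $I\subseteq\cU_r$ be a small T-ideal and let $N$ be an ideal of $\cL$ such that $(N^{c+1})\cp i\subseteq I$ for all $i$, where $c\geqslant1$. Let $p=\delta_2\cp j$ and $k=1$, or $p=\tau\cp j$ and $k=2$. Then there is $s$ such that $I$ contains every product of $s$ elements of the form $p(a_1,a_2,\ldots)$, where $a_i\in N^{\theta_i}$ and $\sum_i\theta_i\geqslant kc$.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{LemmaNilpotentList} to $\gr I$. For some $s$ the element $p^{\otimes s}$ is congruent modulo $I$ to a multilinear combination of products of at most $ks-1$ Lie monomials. Make the substitution and give the argument $a_i$ the weight $\theta_i$. The total weight is at least $ksc>(ks-1)c$. So every one of the shorter products has a factor of weight greater than $c$. That factor lies in a copy of $N^{c+1}$, and the product lies in $I$.
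\end{proof}

\begin{lemma}\label{LemmaSolvable}
The variety $\fV$ is solvable.
\end{lemma}
\begin{proof}
Suppose not. Let $P$ be the direct limit of the relatively free algebras of $\fV$ of ranks $1,2,4,\ldots$ under the maps $x_i\mapsto[x_{2i-1},x_{2i}]$. The first generator is mapped successively to the polynomials $\delta_k$, so $P\ne0$. Clearly $P=[P,P]$, and hence $P$ is spanned by the values of each $\delta_k$. Let $\mathcal A\ne0$ be the associative algebra generated by $\ad P$, without an adjoined unit.

Apply Lemma~\ref{LemmaNilpotentList} to $\gr\Ann(y_1)$ and $\delta_2$. For some $s$, every product of $s$ elements of $\ad P$ is a combination of shorter products. Since $P=[P,P]$, every product is also a combination of products with one more factor. So for each $t\geqslant s$ the algebra $\mathcal A$ is spanned by the products of exactly $t$ elements of $\ad P$.

Choose $n$ such that $c_{n+1}(\fV)<3^{n+1}<m!$ where $m=\lfloor n/s\rfloor$. Cut the word $x_1\cdots x_n$ into subwords $w_1,\ldots,w_m$ of lengths at least $s$. The $m!$ products $w_{\sigma(1)}\cdots w_{\sigma(m)}$ are linearly dependent modulo $\Ann(y_1)$. The values of each $w_i$ on $\ad P$ span $\mathcal A$. Hence $\mathcal A$ is a PI-algebra.

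We use four standard theorems on associative PI-algebras (see~\cite{ZaiGia} and~\cite{Braun}).
\begin{itemize}
\item The cocharacter of a PI-algebra lies in some hook $H(k,k)$ (Amitsur and Regev).
\item The tensor product of two PI-algebras is a PI-algebra (Regev).
\item The Jacobson radical of a finitely generated PI-algebra is nilpotent (Razmyslov, Kemer and Braun).
\item The primitive quotients of a PI-algebra embed in matrix algebras of bounded size over fields (Kaplansky).
\end{itemize}

Let $H(k,k)$ contain the cocharacter of $\mathcal A$. Let $\Omega$ be the set of all tuples of $k$ even and $k$ odd elements of $\ad P\otimes G$. These tuples define $2k$ elements of $\prod_\Omega(\mathcal A\otimes G)$. Let $\mathcal R$ be the associative algebra and $\mathfrak h$ the Lie superalgebra generated by them. Then $\mathcal R$ is a finitely generated PI-algebra, and $\mathfrak h$ satisfies the identities of $\fV$.

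Embed a primitive quotient of $\mathcal R$ in $M_e(K)$ with $K$ algebraically closed. The external direct sum of the $K$-spans of the images of $\mathfrak h_{\bar0}$ and $\mathfrak h_{\bar1}$ is a Lie superalgebra of dimension at most $2e^2$. It is a quotient of $\mathfrak h\otimes K$. Its even part does not contain $\mathfrak{sl}_2(K)$ and is therefore solvable. A finite dimensional Lie superalgebra with a solvable even part is solvable~\cite[Proposition~1.3.3]{Kac}. Since $e$ is bounded, some $\mathfrak h^{(l)}$ lies in the radical of $\mathcal R$. So the multilinear associative polynomial $f=\delta_l^{\otimes t}$ vanishes on $\mathfrak h$ for some $t$.

On the other hand, the values of $f$ on $\ad P$ span $\mathcal A$. The multilinear polynomials modulo those vanishing on $\ad P$ form a module whose diagrams lie in $H(k,k)$. So for some $(k,k)$-symmetrizer $\varepsilon$ the polynomial $\varepsilon f$ has a nonzero value on some $u_1,u_2,\ldots\in\ad P$. For each of the $2k$ sets of variables of $\varepsilon$, substitute the element $\sum_ju_j\otimes g_j$ for all its variables. Here $j$ runs over the set, and the $g_j$ are chosen as in the proof of Lemma~\ref{LemmaNull}. The resulting value of $f$ is nonzero. It is a coordinate of a value of $f$ on the generators of $\mathfrak h$, a contradiction.
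\end{proof}

\begin{lemma}\label{LemmaSecondDerived}
The ideal $L''$ is nilpotent for every $L\in\fV$.
\end{lemma}
\begin{proof}
It suffices to show that $\delta_2^{\otimes s}\in\Ann(y_1)$ for some $s$. Suppose not. By Zorn's lemma there is a T-ideal $I\supseteq\Ann(y_1)$ of $\cU_1$ maximal among those that contain no $\delta_2^{\otimes s}$.

A subspace $A\subseteq\cU_1$ invariant under endomorphisms is invariant under $\ad\cL$, so $\cU_1A$ is a two-sided ideal. In particular, $I$ is two-sided. If $A$ and $B$ are two such subspaces not contained in $I$, then both $I+\cU_1A$ and $I+\cU_1B$ contain an associative power of the subspace $\cL''$. Therefore
\begin{equation}\label{EqPrime}
AB\subseteq I\quad\text{implies}\quad A\subseteq I\ \text{ or }\ B\subseteq I.
\end{equation}
Let $\fg$ be the image of $\cL$ in $\cU_1/I$. All the ideals of $\fg$ used below are invariant under endomorphisms. For such ideals $N$, property~\eqref{EqPrime} allows us to take $s=1$ in Lemma~\ref{LemmaWeights}.

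Let $N$ be nilpotent of class exactly $c\geqslant2$. Substitute in $\tau$ elements of $N^{c-2}$, $N$, $N^{c-1}$, $N$, $N$, in this order. The total weight is $2c$, and the second term of $\tau$ vanishes. We get $[N^{c-2},N,N]\cdot N^c=0$, so $[N^{c-2},N,N]=0$ by~\eqref{EqPrime}. For $c\geqslant3$ this contradicts the choice of $c$. Thus
\begin{equation}\label{EqClassTwo}
c=2\quad\text{and}\quad[N,\fg,N]=0.
\end{equation}

By Lemma~\ref{LemmaSolvable}, $\fg$ is solvable. Its derived length $k$ is at least $3$ since $\delta_2\notin I$. Put $H=\fg^{(k-2)}\subseteq\fg'$ and $A=H'\ne0$. Lemma~\ref{LemmaWeights} for $\delta_2$ and the abelian ideal $A$ gives $[A,\fg,\fg']=0$. Hence $H$ is nilpotent, and $[H,\fg,H]=0$ by~\eqref{EqClassTwo}.

So $B=[H,\fg]$ is an abelian ideal. By the Jacobi identity,
$$[A,\fg]\subseteq[B,H]=0,\qquad A\subseteq[H,\fg']\subseteq[B,\fg].$$
Lemma~\ref{LemmaWeights} for $\tau$ and $B$ gives $[u,z]v=u[v,z]$ for all $u,v\in[B,\fg]$ and $z\in\fg$. Taking $v\in A$ and using~\eqref{EqPrime}, we obtain $[B,\fg,\fg]=0$, that is, $[H,\fg,\fg,\fg]=0$. Thus $\fg^{(k-3)}$ is nilpotent. By~\eqref{EqClassTwo} its class is $2$, so its commutator subalgebra $H$ is abelian. This contradicts $A\ne0$.
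\end{proof}

\section{Partitions restricted to hooks: the metabelian case}\label{SectionMetabelian}

A \textit{string} is a left-normed commutator of at least two variables. Its \textit{tail} consists of all its letters except the first two. A string is \textit{short} if its degree is $2$ or $3$, and \textit{long} otherwise. Strings span $\cL'$, and modulo $\cL''$ a string does not depend on the order of the letters of its tail.

In this section $I\subseteq\cU_r$ is a small T-ideal that contains $(\cL'')\cp j$ for all $j$.

\begin{lemma}\label{LemmaFewLong}
There is $s$ such that every product of strings in one copy of $\cL$ is congruent modulo $I$ to a linear combination of products of the same number of strings in that copy, each containing fewer than $2s$ long strings.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{LemmaWeights} to $\tau$ with $N=\cL'$ and $c=1$, substituting strings for $x_1$ and $x_3$. We get $s$ such that, in each copy of $\cL$,
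\begin{equation}\label{EqTransfer}
\prod_{i=1}^s\bigl([u_i,z_i]\,v_i-u_i\,[v_i,z_i]\bigr)\in I
\end{equation}
for all strings $u_i,v_i$ of degree at least $3$ and all $z_i\in X$.

Strings commute modulo the two-sided ideal generated by $\cL''$. If a product contains $2s$ long strings, move them to its right end and arrange them in pairs $[u_i,z_i]$, $v_i$ with $\deg[u_i,z_i]\leqslant\deg v_i$. By~\eqref{EqTransfer} the product is congruent to a combination of products in which at least one $z_i$ has been moved to $v_i$. This increases the sum of the squares of the degrees of the strings, so the process terminates.
\end{proof}

\begin{lemma}\label{LemmaMetabelian}
The depths of the diagrams in the cocharacters of $\cU_r/I$ are bounded.
\end{lemma}
\begin{proof}
We may replace $\cU_r/I$ with $Q=\cS_r/\gr I$. By Lemma~\ref{LemmaFewLong}, $Q$ is spanned by products of variables and strings that contain fewer than $2sr$ long strings.

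Fix $t<2sr$ and indices $j_1,\ldots,j_t\in\{1,\ldots,r\}$. Let $\tilde Q$ be defined by the same relations as $Q$ on the alphabet $X\cup\{y_1,y_1',\ldots,y_t,y_t'\}$. Define a linear map $\pi\colon\cS_{r+t}\to\tilde Q$ as follows. It kills the ideal generated by $(\cL')\cp{r+1},\ldots,(\cL')\cp{r+t}$, and
$$\pi\bigl(f\,z_1\cp{r+1}\cdots z_t\cp{r+t}\bigr)=f\prod_{i=1}^t[y_i,y_i',z_i]\cp{j_i}.$$
Here $f\in\cS_r$, the $z_i$ are commutative monomials in $X$, and $[y_i,y_i',z_i]$ is the string with the tail $z_i$.

The map $\pi$ commutes with multiplication by $\cS_r$ and with the endomorphisms of $\cL$. It turns multiplication by $x\cp{r+i}$, $x\in X$, into the derivation $y_i\mapsto[y_i,x]$, $y_i'\mapsto[y_i',x]$ of $\tilde Q$. Hence $\ker\pi$ is a T-ideal. It is small because $c_n(\cS_{r+t}/\ker\pi)\leqslant c_{n+2t}(Q)$.

Let $R$ be the subalgebra of $\cS_{r+t}/\ker\pi$ generated by the variables and the short strings in all the copies. The multilinear component of $Q$ of degree $n$ is a sum of boundedly many quotients of modules induced from the multilinear components of degree $n-2t$ of such algebras $R$. By (D2), it suffices to bound the depths for $R$.

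Let $\mathfrak a$ be the ideal of $R$ generated by the elements $e_\rho^Yf$, where $f$ is a multilinear product of at most $6$ generators of $R$. Up to a renaming of the variables there are finitely many such elements, and their degrees are at most $18$. By Lemma~\ref{LemmaNilpotentList}, some power $\mathfrak a^b$ has no nonzero multilinear elements.

A set $Y$ of $|\rho|\leqslant6$ variables meets at most $6$ factors of a multilinear monomial of $R$. So $e_\rho^Y$ kills the multilinear components of $R/\mathfrak a$, and by (D1) all their diagrams have depth $0$. The module $\mathfrak a^i/\mathfrak a^{i+1}$ is generated over $R/\mathfrak a$ by elements of degree at most $18i$. By the branching rule and (D2), its diagrams have depth at most $18i$. Thus all the diagrams of $R$ have depth at most $18b$.
\end{proof}

\section{Partitions restricted to hooks: the general case}\label{SectionGeneral}

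Let $L$ be the relatively free algebra from Example~\ref{ExampleAnn} and put $J=L''$. Fix $r\in\mathbb N$ and let $M$ be the component of $J^r/J^{r+1}$ multilinear in $x_1,\ldots,x_n$. All the constants below may depend on $r$, but not on $n$.

A \textit{node} is an expression $a=[u,v,e_1,\ldots,e_k]$, $k\geqslant0$, in which $u$, $v$ and the $e_i$ are strings. We call $u,v$ its \textit{inner} strings and the $e_i$ its \textit{outer} strings. Changing the sign if necessary, we always assume $\deg u\geqslant\deg v$. Define the weight of the node by
$$\theta(a)=2\deg u+\deg v=\deg u+\deg v+\max(\deg u,\deg v).$$
The space $M$ is spanned by the \textit{monomials} $f=[a_1,\ldots,a_r]$ where the $a_i$ are nodes. Put $\theta(f)=\sum_i\theta(a_i)\leqslant2n$. Let $M_t$ be the $FS_n$-submodule spanned by the monomials of weight at most $t$, and let $\bar M=M_t/M_{t-1}$.

For monomials of weight $t$ the following rules hold in $\bar M$.

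\begin{itemize}
\item[(R1)] The outer strings of a node may be permuted. Indeed, this changes the node by an element of $J^2$.
\item[(R2)] The letters in the tail of any string may be permuted. Indeed, this changes the string by a combination of commutators $[u',v']$ of two strings. For an outer string the node changes by an element of $J^2$. For an inner string it changes by nodes with the inner strings $u',v'$, and these have weight at most $2\deg u<\theta(a)$.
\item[(R3)] A monomial is zero if one of its nodes has an outer string $e$ with $\deg e<\deg v$. This follows from (R1) and $[u,v,e]=[u,e,v]-[v,e,u]$.
\end{itemize}

Let $g(y_1,\ldots,y_p)$ be a multilinear Lie monomial, each of whose variables is declared \textit{deep} or \textit{shallow}. We shall substitute elements of $J$ for the deep variables and strings for the shallow ones. Put
$$I(g)=\Ann(g)+\sum_{y_j\text{ deep}}\cU_p(\cL'')\cp j+\sum_{y_j\text{ shallow}}\cU_p(\cL')\cp j.$$
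The results of Section~\ref{SectionMetabelian} apply to this T-ideal.

First take $g=[y_1,\ldots,y_r]$ with all variables deep. After elements of $J$ are substituted for the $y_j$, we have $g\cdot I(g)\subseteq J^{r+1}$. So Lemma~\ref{LemmaFewLong} allows us to rewrite the outer strings of each node without changing its inner strings. Hence there is $s$ such that $\bar M$ is spanned by \textit{normal} monomials. These are the monomials of weight $t$ in which every node has fewer than $2s$ long outer strings and no outer string shorter than $v$.

\begin{lemma}\label{LemmaGeneral}
The depths of the diagrams of $\bar M$ are bounded by a constant that does not depend on $n$ and $t$.
\end{lemma}
\begin{proof}
Consider the monomials $g=[g_1,\ldots,g_r]$ in which each $g_i$ is a left-normed commutator of at most $2s+1$ variables, with all choices of deep and shallow variables. There are finitely many of them. By Lemma~\ref{LemmaMetabelian}, the depths for all the quotients $\cU_p/I(g)$ are bounded by a constant $C$. Put $m=(C+3)^2$ and $\kappa=12m$.

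Let $f=[a_1,\ldots,a_r]$ be a normal monomial. Call a node \textit{narrow} if $\deg v\leqslant\kappa$, and \textit{wide} otherwise. A wide node has no short outer strings. In a narrow node we put the short outer strings before the long ones.

We write $f$ as a value of one of the above monomials $g$. In a narrow node, the commutator of $u$, $v$ and the short outer strings is the value of a deep variable, and each long outer string is the value of a shallow variable. In a wide node, every string is the value of a shallow variable.

Let $X_0$ be the set of the following variables of $f$:
\begin{itemize}
\item the letters of the short outer strings;
\item the letters in the tails of the values of the shallow variables;
\item the letters in the tail of $u$, for each narrow node with $\deg u>\kappa+2m$.
\end{itemize}
The number of variables outside $X_0$ is bounded. We claim that
\begin{equation}\label{EqClaim}
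e_\mu^Yf=0\text{ in }\bar M\quad\text{if } Y\subseteq X_0,\ |Y|\leqslant m,\text{ and }\mu\vdash|Y|\text{ has depth}>C.
\end{equation}

Delete from $f$ all the short outer strings that meet $Y$, and delete the letters of $Y$ from the other strings. Let $Z\supseteq Y$ be the set of deleted letters, so that $|Z|\leqslant3m$. What remains has the form $g(b_1,\ldots,b_p)$, where $b_j\in J$ if $y_j$ is deep and $b_j$ is a string if $y_j$ is shallow.

Define $w=w_1\otimes\cdots\otimes w_p\in\cU_p$, multilinear in $Z$, as follows. For a shallow variable, $w_j$ is the product of the letters deleted from its string. For a deep variable, $w_j$ is the product of the letters deleted from $u$, followed by the deleted short strings. Then
\begin{equation}\label{EqBlock}
f=g(b_1\cdot w_1,\ldots,b_p\cdot w_p)\quad\text{in }\bar M.
\end{equation}

For the shallow variables this follows from (R2). For a deep variable, distribute the letters deleted from $u$ over the strings of $b_j$ by the Leibniz rule. The term in which all of them return to $u$ restores the original node, by (R1) and (R2). Other terms occur only if $\deg u>\kappa+2m$. In each of them the inner strings have degrees $\deg u-h$ and at most $\deg v+h$, for some $1\leqslant h\leqslant m$. The first of these strings is still the longer one, so the weight is smaller. This proves~\eqref{EqBlock}.

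A permutation of $Y$ does not change the $b_j$, and~\eqref{EqBlock} holds for the permuted $f$ and $w$. So $e_\mu^Yf$ is obtained by applying $e_\mu^Yw$ to the arguments of $g(b_1,\ldots,b_p)$. By the choice of $C$ and the branching rule, $e_\mu^Yw\in I(g)$. The summand from $\Ann(g)$ contributes zero. It remains to consider $g(b_1\cdot w_1',\ldots,b_p\cdot w_p')$, where $w_1'\otimes\cdots\otimes w'_p$ is multilinear in $Z$ and, for some $j$, one of the following holds.

\textit{Case 1: $y_j$ is deep and $w_j'\in\cU_1\cL''$.} Then $b_j\cdot w_j'\in J^2$, and the element lies in $J^{r+1}$.

\textit{Case 2: $y_j$ stands for an outer string and $w_j'\in\cU_1\cL'$.} Then $b_j\cdot w_j'\in J$, so its node lies in $J^2$. The element again lies in $J^{r+1}$.

\textit{Case 3: $y_j$ stands for an inner string of a wide node $a_i$ and $w_j'\in\cU_1\cL'$.} Then $b_j\cdot w_j'$ is an element of $J$ of degree at most $\deg u+3m$. Write it as a combination of commutators of two strings, and take these two as the new inner strings. The $i$th node becomes a combination of nodes of weight at most
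$$2\deg u+6m=\theta(a_i)-\deg v+6m<\theta(a_i)-6m.$$
The other nodes receive at most $3m$ letters in total, and each letter increases the weight by at most $2$. So the element lies in $M_{t-1}$.

This proves~\eqref{EqClaim}. A permutation of $X_0$ takes $f$ to a normal monomial with the same set $X_0$, so~\eqref{EqClaim} holds for that monomial too. By (D3), all the diagrams of the module generated by $f$ over the symmetric group on $X_0$ have depth at most $C$. By the branching rule and (D2), the diagrams of $FS_nf\subseteq\bar M$ have depth at most $C+n-|X_0|$, which is bounded.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{TheoremMain}.]
The first assertion is Lemma~\ref{LemmaSecondDerived}. By that lemma only finitely many quotients $J^r/J^{r+1}$ are nonzero. For $n\geqslant2$ the multilinear component of $L/J$ is $0$ or $M(n-1,1)$. Thus Lemma~\ref{LemmaGeneral} gives the second assertion.

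In particular, all the diagrams lie in some hook $H(k,k)$. The multiplicity of a diagram in $\bar M$ is at most $\dim\varepsilon\bar M$ for some $(k,k)$-symmetrizer $\varepsilon$. Colour the variables according to the $2k$ sets of $\varepsilon$. By (R1) and (R2), for a normal monomial $f$ the element $\varepsilon f$ is determined up to sign by the following data:
\begin{itemize}
\item for each node, the number of its long outer strings and the number of its short outer strings with each sequence of colours;
\item for each inner string and each long outer string, the colours of its first two letters and the number of letters of each colour in its tail.
\end{itemize}
This is a list of bounded length whose entries are colours or integers between $0$ and $n$. So the multiplicities in $\bar M$ are polynomially bounded. There are at most $2n$ values of $t$, and the number of partitions of $n$ in $H(k,k)$ is polynomially bounded. Hence the colengths are polynomially bounded, and (D2) gives the estimate for $c_n(\fV)$.
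\end{proof}

\section{Representations of Lie algebras and Leibniz algebras}

Let $\fg$ be a Lie algebra of linear operators on a vector space $V$. The $n$th \textit{weak codimension} $c_n(\fg,V)$ is the dimension of the space of multilinear associative polynomials of degree $n$ modulo those vanishing on $\fg$.

\begin{theorem}\label{TheoremLeibniz}
Let $c_n$ be the sequence of weak codimensions of a representation of a Lie algebra, or the sequence of codimensions of a Leibniz algebra, over a field of characteristic $0$. If $\varliminf\sqrt[n]{c_n}<3$, then $\lim\sqrt[n]{c_n}$ exists and equals $0$, $1$ or $2$.
\end{theorem}
\begin{proof}
Put $u_n=c_n(\fg,V)$ and note that $u_n\leqslant nu_{n-1}$. For every $i$, a multilinear Lie polynomial can be written as the result of applying an associative polynomial in the other variables to $x_i$. It is an identity of the semidirect product $\fg\ltimes V$ if and only if it vanishes on $\fg$ and so do these $n$ associative polynomials. Hence
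$$u_{n-1}\leqslant c_n(\fg\ltimes V)\leqslant u_n+nu_{n-1}\leqslant2nu_{n-1},$$
and the corollary of Theorem~\ref{TheoremMain} applies.

Let $A$ be a right Leibniz algebra and let $\fg$ be the Lie algebra of its right multiplications. Every monomial on $A$ is a combination of left-normed ones. Therefore $c_{n-1}(\fg,A)\leqslant c_n(A)\leqslant n\,c_{n-1}(\fg,A)$, and the first case applies. The left Leibniz case is symmetric.
\end{proof}

\begin{remark}
The bound $3$ in Theorem~\ref{TheoremMain} is sharp, since $\mathfrak{sl}_2$ has exponent $3$ and is not solvable. Our results do not decide whether the exponent $3.61\ldots$ of~\cite{MisZai} is the least non-integer PI-exponent of a Lie algebra. They reduce that question to the interval between $3$ and this number.
\end{remark}

\end{document}
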